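\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\Ton}{\mathsf{Ton}}
\newcommand{\ov}{\overline}

\title{Interpolation in theory extensions\\ without convexity or locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when ground interpolation passes from a base theory to its extensions
with new function symbols. A theorem of Sofronie-Stokkermans gives sufficient
conditions, among them convexity of the base theory and locality of the
extension. We first give a hierarchical procedure which needs no convexity. For
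partially ordered base theories we then remove locality for a large class of
axioms, called one-sided, and obtain an exact criterion: all one-sided
extensions have ground interpolation if and only if the base theory has
superamalgamation and its infinite models have a Riesz property. We also show
that, among inequalities between compound monotone terms without repeated
function symbols, only the one-sided ones preserve interpolation over all such
base theories.
\end{abstract}

\section{Introduction}

Interpolants explain why two formulae are jointly inconsistent, using only the
vocabulary they share. In verification and in knowledge representation the
formulae are usually ground, and the background theory is often an extension
$\T_1=\T_0\cup\K$ of a well-understood theory $\T_0$ by axioms $\K$ for new
functions. One would like to know when ground interpolants exist in $\T_1$, and
to compute them with the tools available for $\T_0$.

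The main theorem of Sofronie-Stokkermans \cite[Section 6]{SS08} does this under
five assumptions. The base theory is (1) convex, (2) $P$-interpolating for a set
$P$ of binary predicates, and (3) has ground interpolation. The extension is (4)
local, and (5) given by pairs of clauses
\begin{equation}\label{old}
\bigwedge_{i=1}^n x_i\,R_i\,s_i\to f(\ov x)\,R\,g(\ov y),
\qquad
\bigwedge_{i=1}^n x_i\,R_i\,y_i\to f(\ov x)\,R\,f(\ov y),
\end{equation}
where $R_i\in P$, $R$ is transitive, and each $s_i$ is a variable in $\ov y$ or
an extension function applied to such variables. We ask which of these
assumptions are needed. Our contributions are the following.
\begin{itemize}
\item First, we strengthen this theorem (Theorem~\ref{thm:local}). Assumptions
(1) and (2) are replaced by one weaker condition, and more general clauses are
allowed.
\item Second, for ordered base theories we remove locality for \emph{one-sided}
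axioms, such as $t(\ov y)\le g(\ov y)$ with $t$ a compound term of any depth in
monotone functions (Theorem~\ref{thm:nonlocal}). Interpolants are still computed
hierarchically, with a stricter notion of shared symbol. This covers extensions
in which ground satisfiability is undecidable.
\item Third, we characterize, with no side condition, the ordered theories all
of whose one-sided extensions have ground interpolation
(Theorem~\ref{thm:main}). This is our main result. It shows that over the usual
base theories, interpolation for free and monotone functions already implies
interpolation for all one-sided extensions, and also \emph{implies} that
monotonicity is local.
\item Fourth, we show that the one-sided shape is optimal among inequalities
between compound terms without repeated function symbols
(Theorem~\ref{thm:shape}).
\end{itemize}

For free functions an exact criterion is known: Bruttomesso, Ghilardi and Ranise
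\cite{BGR14} showed that strong sub-amalgamation is necessary and sufficient for
adding free symbols. Ghilardi and Gianola \cite{GG18} studied non-disjoint
combinations and their link with superamalgamation. For extensions with axioms,
Totla and Wies \cite{TW16} and Sofronie-Stokkermans \cite{SS18} allow non-convex
base theories. They need a form of locality and an amalgamation property of
partial models, to be verified for each extension. Peuter, Sofronie-Stokkermans
and Thunert \cite{PST23} treat $P$-interpolation in local extensions of convex
theories.

The closest results without locality are algebraic. Lipparini \cite{Lip22}
proved that superamalgamation is preserved by adding monotone operations of
several kinds, provided every model embeds into one whose order is a complete
lattice; additive operations are treated in \cite{Lip26}. Dvorkin \cite{Dvo26}
used amalgamation to prove Lyndon interpolation for monotone modal logics with
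axioms $\alpha(p)\to\Diamond p$, $\alpha$ positive, that is, for Boolean
algebras with one unary operation. These results give sufficient conditions. We
replace completeness by a weaker, finitary condition and prove the converse.

\medskip\noindent\emph{Structure of the paper:}
Section~\ref{sec:mot} gives motivation and Section~\ref{sec:pre} fixes notation.
Section~\ref{sec:base} introduces the conditions on base theories.
Sections~\ref{sec:local} and~\ref{sec:nonlocal} treat local and one-sided
extensions. Section~\ref{sec:nec} contains the converse results, and
Section~\ref{sec:app} applications and counterexamples. The proof of
Theorem~\ref{thm:shape} is in the appendix.

\section{Motivation}\label{sec:mot}

\subsection{Knowledge representation}\label{sec:kr}
A role inclusion corresponds to an axiom $f(h(y))\le g(y)$ for monotone
functions on an ordered set of concepts. With this axiom,
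\[
A:\ a\le h(c)\wedge d\le f(a)\qquad\text{and}\qquad
B:\ c\le b\wedge d\not\le g(b)
\]
have the interpolant $d\le f(h(c))$. Over semilattices such axioms are handled
in \cite{PST23} by means of a locality proof. If concepts form a lattice or a
Boolean algebra, or the axioms involve nested operations with several arguments,
a new locality proof is needed. We will see that it can be dispensed with.

\subsection{Verification}\label{sec:ver}
Arithmetic is not convex. Sometimes this does no harm. If $w$ is a monotone
function from sets to integers, then
$(a\subseteq c\vee a\subseteq d)\wedge 5\le w(a)$ and
$c\cup d\subseteq b\wedge w(b)\le4$ have the interpolant $5\le w(c\cup d)$. On
the other hand, if $f$ is a monotone function in linear rational arithmetic,
then
\begin{equation}\label{lra}
A:\ f(a)\ge1\wedge f(-a)\ge0\qquad\text{and}\qquad
B:\ f(b)\le0\wedge f(-b)\le-1
\end{equation}
together entail $b<a$ and $-b<-a$, but have no ground interpolant
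(Example~\ref{ex:lra}). So convexity cannot simply be deleted, and we need a
condition which tells these cases apart.

\section{Preliminaries}\label{sec:pre}

\subsection{Theories and models}
The base theory $\T_0$ is any first-order theory with equality $\approx$. We
assume that its signature $\Pi_0$ contains a constant (otherwise we add a free
one), so that there are always shared ground terms. An extension
$\T_1=\T_0\cup\K$ adds a finite set $\Sigma_1$ of function symbols of positive
arity and a finite set $\K$ of universally closed clauses. An \emph{extension
term} is a term starting with a symbol of $\Sigma_1$. Ground formulae may
contain additional free constants. By an \emph{extension of a model} $M$ of a
theory we mean a model of that theory which has $M$ as a substructure.

\subsection{Interpolation}
A theory $\T$ has \emph{ground interpolation} if for all ground $A,B$ with
$A\wedge B\models_\T\bot$ there is a ground formula $I$, whose free constants
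occur in both $A$ and $B$, with $A\models_\T I$ and $I\wedge B\models_\T\bot$.

\begin{thm}[\cite{Bac75,BGR14}]\label{thm:amalg}
A theory $\T$ has ground interpolation if and only if any two models $M_1,M_2$
of $\T$ with a common substructure $C$ have an \emph{amalgam}, i.e.\ embed into
one model of $\T$ by embeddings which agree on $C$. Here $C$ need not be a model
of $\T$.
\end{thm}

We will also restrict the extension symbols in interpolants. Let
$\Sigma_A,\Sigma_B\subseteq\Sigma_1$ contain the extension symbols of $A$ and
$B$ respectively; these sets are specified later. An \emph{$A$-term} or
\emph{$A$-formula} is a ground term or formula over $\Pi_0$, $\Sigma_A$ and the
free constants of $A$, and similarly for $B$. A term or formula of both kinds is
\emph{shared}.

The \emph{purification} $F^\circ$ of a ground term or formula $F$ replaces each
maximal extension subterm $e$ by a new constant $c_e$. We write $F\models_0G$
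for $F^\circ\models_{\T_0}G^\circ$. This implies $F\models_{\T_1}G$.

\begin{lem}\label{lem:glue}
Let $\T_0$ have ground interpolation. Let $\mathcal A$ be a set of $A$-formulae
entailed by $A$ in $\T_1$, and $\mathcal B$ a set of $B$-formulae entailed by
$B$ in $\T_1$. If $\mathcal A\cup\mathcal B\models_0\bot$, then $A$ and $B$ have
a shared interpolant in $\T_1$.
\end{lem}
\begin{proof}
By compactness we may assume that both sets are finite. Take a
$\T_0$-interpolant of $\mathcal A^\circ$ and $\mathcal B^\circ$, and replace
each $c_e$ by $e$. If $c_e$ occurs on both sides, then $e$ is shared.
\end{proof}

\section{Properties of Base Theories}\label{sec:base}

\subsection{Separating terms}
Let $P$ be a set of binary predicates which contains $\approx$. (This is also
needed in \cite{SS08}, to separate the congruence axioms.) For an atom
$\alpha=(u\,R\,v)$ and a finite set $S$ of terms, put
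\[
\alpha^S=\bigvee_{t\in S}(u\,R\,t\wedge t\,R\,v).
\]

\begin{defi}\label{def:disj}
$\T_0$ is \emph{disjunctively $P$-interpolating} if the following holds. Let
$A,B$ be conjunctions of ground literals. Let $\alpha_1,\dots,\alpha_m$ be atoms
with predicates in $P$, each relating a constant of $A$ and a constant of $B$ in
either order. If $A\wedge B\models_{\T_0}\bigvee_j\alpha_j$, then
$A\wedge B\models_{\T_0}\bigvee_j\alpha_j^S$ for some finite set $S$ of shared
terms.
\end{defi}

Being $P$-interpolating in the sense of \cite{SS08} is this condition with $m=1$
and $|S|=1$. In a convex theory, a satisfiable conjunction of literals which
entails a disjunction of atoms entails one of them. Hence every convex
$P$-interpolating theory is disjunctively $P$-interpolating. Adding converse
relations to $P$ does not change the condition, and we do so tacitly.

Let $M_1,M_2$ be models of $\T_0$ with common substructure $C=M_1\cap M_2$. A
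\emph{$P$-superamalgam} is a common extension of $M_1$ and $M_2$ such that,
whenever $a\,R\,b$ with $R\in P$, $a\in M_i$, $b\in M_j$ and $i\ne j$, there is
$c\in C$ with $a\,R\,c$ and $c\,R\,b$. We say that $c$ \emph{separates} the atom
$a\,R\,b$. For $P=\{\approx\}$, the equivalence of (1) and (2) below is
essentially that of \cite{BGR14}.

\begin{lem}\label{lem:super}
The following are equivalent:
\begin{enumerate}[(1)]
\item $\T_0$ has ground interpolation and is disjunctively $P$-interpolating.
\item Any two models of $\T_0$ have a $P$-superamalgam over any common
substructure.
\end{enumerate}
Moreover, they imply:
\begin{enumerate}[(1)]\setcounter{enumi}{2}
\item Let $X,Y$ be sets of free constants. Let $F$ be built with $\wedge$ and
$\vee$ from ground formulae over $X$, ground formulae over $Y$, and
\emph{marked} atoms $u\,R\,v$, where $R\in P$, one of $u,v$ is a term over $X$
and the other a term over $Y$. Let $F^S$ result from replacing each marked atom
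$\alpha$ by $\alpha^S$. If $\models_{\T_0}F$, then $\models_{\T_0}F^S$ for some
finite set $S$ of terms over $X\cap Y$.
\end{enumerate}
\end{lem}
\begin{proof}
(1)$\Rightarrow$(2). Consider $\T_0$, the diagrams of $M_1$ and $M_2$, and the
negations of all $P$-atoms between $M_1$ and $M_2$ which no element of $C$
separates. As $P$ contains $\approx$, a model of this set yields a
$P$-superamalgam. If there is no model, then
$A\wedge B\models_{\T_0}\bigvee_j\alpha_j$ for finite parts $A,B$ of the two
diagrams and unseparated atoms $\alpha_j$. Adding literals $a\approx a$, we may
assume that the constants of the $\alpha_j$ occur in $A$ and $B$ as required.
Then $A\wedge B\models_{\T_0}\bigvee_j\alpha_j^S$, where the terms in $S$ denote
elements of $C$. So some $\alpha_j^S$ holds in the amalgam given by
Theorem~\ref{thm:amalg}. Thus $\alpha_j$ is separated, a contradiction.

(2)$\Rightarrow$(3). Suppose that no $F^S$ is valid. Since $F^S$ entails
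$F^{S'}$ for $S\subseteq S'$, compactness gives a model $M$ in which all $F^S$
are false. Let $C$ be the substructure generated by $X\cap Y$. Choose $S$ so
that every marked atom which is separated in $M$ by an element of $C$ is
separated by a term in $S$. Let $N$ be a $P$-superamalgam of two copies of $M$
over $C$, with $X$ interpreted in the first copy and $Y$ in the second. Then
$N\models F$. The unmarked constituents of $F$ have the same truth values in $N$
and $M$, and $N\models\alpha$ implies $M\models\alpha^S$ for marked $\alpha$.
Hence $M\models F^S$, a contradiction.

(2)$\Rightarrow$(1). Use Theorem~\ref{thm:amalg}, and apply (3) to
$\neg A\vee\neg B\vee\bigvee_j\alpha_j$.
\end{proof}

\subsection{Ordered theories}
A theory is \emph{ordered} if it has a predicate $\le$ which is a partial order
in all its models. For such theories, ``superamalgam'' refers to
$P=\{\approx,\le\}$. For sets $L,U$ we write $L\le U$ if $l\le u$ for all
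$l\in L$ and $u\in U$.

\begin{defi}
A model $M$ of an ordered theory has the \emph{Riesz property} if for all
finite, possibly empty, sets $L\le U$ in $M$, some extension of $M$ has an
element $z$ with $L\le z\le U$. It is \emph{directed} if any two of its elements
have an upper bound in some extension and a lower bound in some extension.

An ordered theory is \emph{admissible} if it has ground interpolation, it is
disjunctively $\{\approx,\le\}$-interpolating, and all its models have the Riesz
property.
\end{defi}

\subsection{Examples}\label{sec:ex}
Posets, semilattices, lattices, Boolean algebras and Heyting algebras have
superamalgams (see \cite[Section 2]{Lip22}). In each of these theories every
model has a lattice-ordered extension, so they are admissible.

Admissible theories need not have completions. An example is the theory of
posets with a function $s$ satisfying $x<s(x)$, no model of which has a greatest
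element. Superamalgams are formed on $M_1\cup M_2$ as for posets, and a new
element $z$ can be added together with a new chain $z<s(z)<\cdots$.

They need not be convex either. An example is the theory of Boolean algebras
with a predicate for an ultrafilter. Let $F_i$ be the ultrafilter of $M_i$. If
$a\in F_1$, $b\in F_2$ and $a\le\neg b$ in a Boolean superamalgam, then
$a\le c\le\neg b$ for some $c\in F_1\cap C=F_2\cap C$, which is impossible. So
$F_1\cup F_2$ extends to an ultrafilter.

\section{Hierarchical Interpolation without Convexity}\label{sec:local}

\subsection{Separable clauses}
A \emph{guard} for a set of variables is an extension term whose arguments are
variables and form exactly that set.

\begin{defi}
$\K$ is \emph{separable} if each of its clauses is of one of two types.
\begin{enumerate}[(a)]
\item The clause contains a guard for the set of all its variables.
\item The clause has the form
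\[
\phi(\ov x)\wedge\psi(\ov y)\wedge\bigwedge_{i=1}^n u_i(\ov x)\,R_i\,v_i(\ov y)
\ \to\ u(\ov x)\,R\,v(\ov y)
\]
and contains guards for the disjoint sets $\ov x$ and $\ov y$. Here $n\ge1$,
$\phi$ and $\psi$ are conjunctions of literals, $R_i\in P$, and $R$ is
transitive in $\T_0$. In addition there is a term $w(\ov z)$, whose extension
symbols occur in the clause, such that $\T_1$ entails the two \emph{halves}
\[
\phi\wedge\bigwedge_i u_i\,R_i\,z_i\to u\,R\,w(\ov z),\qquad
\psi\wedge\bigwedge_i z_i\,R_i\,v_i\to w(\ov z)\,R\,v.
\]
\end{enumerate}
\end{defi}

The congruence axioms and both clauses in \eqref{old} are of type (b), with
$w=f(\ov z)$; splitting them into halves is the idea of \cite{SS08}. Fix the
guards of each clause, and let $\K\langle G\rangle$ be the set of instances of
$\K$ whose guards are terms occurring in $G$. We make the following assumptions.

\begin{description}
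\item[Assumption A:] $\T_0$ has ground interpolation and is disjunctively
$P$-interpolating.
\item[Assumption B:] $\K$ is separable.
\item[Assumption C:] If $G$ is a finite set of ground clauses and
$G\models_{\T_1}\bot$, then $G\wedge\K\langle G\rangle$ is unsatisfiable in the
extension of $\T_0$ with free functions $\Sigma_1$.
\end{description}

Locality is Assumption C for the set $\K[G]$ of instances in which \emph{all}
extension terms are ground terms of $G$ or $\K$. For clauses of type \eqref{old}
we have $\K[G]\subseteq\K\langle G\rangle$. Thus the five assumptions of
\cite{SS08} imply Assumptions A--C.

\subsection{The procedure}
In this section symbols are shared as in \cite{SS08}. Let $\sim$ be the
equivalence relation on $\Sigma_1$ generated by occurrence in a common clause of
$\K$. Let $\Sigma_A$ and $\Sigma_B$ be the $\sim$-closures of the sets of
extension symbols of $A$ and $B$. We take $A$ and $B$ in clause form.

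\begin{description}
\item[Step 1:] \emph{Instantiate.} Form
$A\wedge B\wedge\K\langle A\wedge B\rangle$, and add the instances of the
congruence axioms for all pairs of extension terms in it. Each of these terms is
an $A$-term or a $B$-term. Add to $A$ the instances whose guards are all
$A$-terms, obtaining an $A$-formula $A_0$, and define $B_0$ likewise. The
remaining instances $C_1,\dots,C_m$ are of type (b), with one guard on each
side. Let $\pi_j$ be the conjunction of the premises $u_i\,R_i\,v_i$ of $C_j$,
all of them marked.
\item[Step 2:] \emph{Separate.} Let $S_0=\emptyset$. For $k=1,\dots,m$, find a
finite set $S_k\supseteq S_{k-1}$ of shared terms with
\begin{equation}\label{count}
A_{k-1}\wedge B_{k-1}\models_0
\text{``at least $k$ of }\pi_1^{S_k},\dots,\pi_m^{S_k}\text{ hold''}.
\end{equation}
For each $j$ and each tuple $\ov z$ from $S_k$, one half of $C_j$ is an
$A$-formula and the other a $B$-formula. Add these halves to $A_{k-1}$ and
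$B_{k-1}$, obtaining $A_k$ and $B_k$.
\item[Step 3:] \emph{Interpolate in the base theory.} Compute a
$\T_0$-interpolant of $A_m^\circ$ and $B_m^\circ$, and replace each $c_e$ by
$e$.
\end{description}

\begin{thm}\label{thm:local}
Under Assumptions A--C, if $A\wedge B\models_{\T_1}\bot$ then all steps can be
carried out, and the result is a shared ground interpolant of $A$ and $B$. The
procedure is effective if $\Pi_0$ is computable and ground satisfiability in
$\T_0$ is decidable.
\end{thm}
\begin{proof}
By the congruence instances, a $\T_0$-model of the purified formula of Step 1
would define functions satisfying $A\wedge B\wedge\K\langle A\wedge B\rangle$.
So Assumption C gives
\begin{equation}\label{unsat}
A_0\wedge B_0\wedge C_1\wedge\dots\wedge C_m\models_0\bot.
\end{equation}
Whenever $A_k$ and $B_k$ have been constructed, we also have
\begin{equation}\label{inv}
A_k\wedge B_k\models_0\pi_j^{S_k}\to C_j\qquad(1\le j\le m).
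\end{equation}
Indeed, $\pi_j^{\emptyset}$ is false. For $k\ge1$, if $\pi_j^{S_k}$ and the
premises of $C_j$ hold, then for a suitable tuple $\ov t$ from $S_k$ the halves
give $u\,R\,w(\ov t)$ and $w(\ov t)\,R\,v$, and $R$ is transitive.

We show by induction on $k$ that $S_k$ exists. Take a $\T_0$-model of
$(A_{k-1}\wedge B_{k-1})^\circ$. At least $k-1$ of the formulae
$\pi_j^{S_{k-1}}$ hold in it. By \eqref{unsat} some $C_j$ is false. For this
$j$, $\pi_j$ is true, and $\pi_j^{S_{k-1}}$ is false by \eqref{inv}. Therefore
\[
\models_0\ \neg A_{k-1}\vee\neg B_{k-1}\vee
\text{``at least $k$ of the formulae }\pi_j^{S_{k-1}}\vee\pi_j\text{ hold''}.
\]
This formula is built with $\wedge$ and $\vee$ from $A$-formulae, $B$-formulae
and the marked atoms of the $\pi_j$. Lemma~\ref{lem:super}(3), applied to its
purification, gives a finite set $S$ of shared terms such that each $\pi_j$ can
be replaced by $\pi_j^S$. Then $S_k=S_{k-1}\cup S$ satisfies \eqref{count}.

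For $k=m$, \eqref{count} and \eqref{inv} show that $A_m\wedge B_m$ entails every
$C_j$. Hence $A_m\wedge B_m\models_0\bot$ by \eqref{unsat}. All added formulae
are valid in $\T_1$, so Lemma~\ref{lem:glue} applies. Under the last hypothesis
of the theorem, the sets $S_k$ and the base interpolant can be found by
enumeration.
\end{proof}

\noindent\textbf{Complexity:} For fixed $\K$, the number $m$ of rounds is at
most quadratic in the size of $A\wedge B$, and one base interpolant is computed.
The size of the sets $S_k$ depends on $\T_0$.

\section{Hierarchical Interpolation without Locality}\label{sec:nonlocal}

\subsection{One-sided extensions}
From now on $\T_0$ is ordered. Each argument of each $g\in\Sigma_1$ is declared
monotone, antitone or free. We write $\ov x\le_g\ov y$ if $x_i\le y_i$ for the
monotone arguments, $x_i\ge y_i$ for the antitone ones, and $x_i\approx y_i$ for
the free ones. Let $\Ton$ consist of the tonicity axioms
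$\ov x\le_g\ov y\to g(\ov x)\le g(\ov y)$.

\begin{defi}
An \emph{upper bound axiom for $g$} is a clause
\[
\phi(\ov y)\to t(\ov y)\le g(\ov y),
\]
where $\ov y$ are distinct variables, $\phi$ is a conjunction of literals, $t$
is an extension term, and
\begin{equation}\label{ton}
\T_0\cup\Ton\models\
\ov x\le_g\ov y\wedge\phi(\ov x)\to\phi(\ov y)\wedge t(\ov x)\le t(\ov y).
\end{equation}
Base and extension symbols, including $g$, may be nested arbitrarily in $\phi$
and $t$. We call $\K$ \emph{one-sided} if it consists of $\Ton$ and upper bound
axioms, or has this form after reversing the order.
\end{defi}

Condition \eqref{ton} is automatic if all arguments of $g$ are free, or if
$\phi$ is empty and all symbols in the axiom are monotone. In particular,
consider clauses of type \eqref{old} in which all relations are $\le$ and all
functions are monotone. They are equivalent to a one-sided set, with axioms
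$f(s_1,\dots,s_n)\le g(\ov y)$, whether or not the extension is local.

All our conditions on $\T_0$ are self-dual, so the proofs treat upper bound
axioms only. Formula \eqref{meet} below is the classical greatest extension of a
monotone map, used over complete lattices in \cite{Lip22}. The point is that
only the \emph{values} of the extension functions have to lie in a complete
lattice, and the Riesz property provides one.

\begin{lem}\label{lem:ext}
Let $\K$ be one-sided, and let $N$ be a model of $\T_0$ all of whose extensions
have the Riesz property. Let partial functions $g^0$ on $N$ be given, for
$g\in\Sigma_1$, such that:
\begin{enumerate}[(i)]
\item $g^0(\ov a)\le g^0(\ov b)$ whenever both are defined and
$\ov a\le_g\ov b$;
\item if $g^0(\ov b)$ is defined, then every upper bound axiom for $g$ has all
its terms defined at $\ov b$, and is true there.
\end{enumerate}
Then some extension of $N$ expands to a model of $\T_1$ whose functions extend
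the $g^0$.
\end{lem}
\begin{proof}
Let $\widehat N\supseteq N$ be the Dedekind--MacNeille completion of the poset
$N$. It is a complete lattice in which every element is a join, and a meet, of
elements of $N$.

Every finite $X\subseteq\widehat N$ has a monotone map into an extension of $N$
which fixes $X\cap N$. To see this, treat the elements $x\in X\setminus N$ one
at a time. The images already assigned to elements below $x$ lie below those
assigned to elements above $x$, so the Riesz property supplies an image for $x$.
By compactness there are an extension $N'$ of $N$ and a monotone map
$e:\widehat N\to N'$ which fixes $N$. If $e(x)\le e(y)$, then every element of
$N$ below $x$ is below every element of $N$ above $y$, so $x\le y$. Hence
$E=e(\widehat N)$ is a complete lattice in the order of $N'$, and
$N\subseteq E$.

For tuples $\ov x$ from $N'$ define
\begin{equation}\label{meet}
g(\ov x)=\bigwedge\nolimits_E\{\,g^0(\ov b)\mid
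g^0(\ov b)\text{ is defined and }\ov x\le_g\ov b\,\}.
\end{equation}
These functions satisfy $\Ton$, and by (i) they extend the $g^0$. Consider an
axiom $\phi\to t\le g(\ov y)$ and a tuple $\ov x$ satisfying $\phi$. For every
$\ov b$ as in \eqref{meet}, condition \eqref{ton} and (ii) give
$t(\ov x)\le t(\ov b)\le g^0(\ov b)$. Since $t$ is an extension term,
$t(\ov x)\in E$. Therefore $t(\ov x)\le g(\ov x)$.
\end{proof}

\subsection{Computing interpolants}
We now let $\Sigma_A$ be the least set which contains the extension symbols of
$A$ and, with each $g$, those occurring in the axioms for $g$. We define
$\Sigma_B$ likewise. These sets are contained in the $\sim$-closures used
before, and can be smaller: in Section~\ref{sec:kr}, $g$ is not shared.

\begin{thm}\label{thm:nonlocal}
Let $\T_0$ be admissible, let $\K$ be one-sided, and assume
$A\wedge B\models_{\T_1}\bot$. Let $\mathcal A$ consist of $A$ and all
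instances, by $A$-terms, of the tonicity and bound axioms for symbols in
$\Sigma_A$. Define $\mathcal B$ likewise. Then
$\mathcal A\cup\mathcal B\models_0\bot$. Consequently, $A$ and $B$ have a shared
ground interpolant.
\end{thm}
\begin{proof}
Suppose that a model $M$ of $\T_0$ satisfies $(\mathcal A\cup\mathcal B)^\circ$,
and write $[e]$ for the value of $e^\circ$ in $M$. The values of the $A$-terms,
the $B$-terms and the shared terms form $\Pi_0$-substructures $M_A$, $M_B$ and
$C$ of $M$.

On $M_A$ put $g([e_1],\dots,[e_n])=[g(e_1,\dots,e_n)]$ for $g\in\Sigma_A$ and
$A$-terms $e_i$. This is well defined by the instances of $\Ton$ and
antisymmetry. Every $A$-term $e$ then has value $[e]$, so $M_A$ satisfies $A$
and the axioms for the symbols in $\Sigma_A$. Do the same for $M_B$. For
$g\in\Sigma_A\cap\Sigma_B$, the two interpretations agree on $C$ and map it into
itself.

By Lemma~\ref{lem:super}, two copies of $M$ have a superamalgam $N$ over $C$.
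Place $M_A$ in the first copy and $M_B$ in the second. Let $g^0$ be the union of
the interpretations of $g$ on $M_A$ and $M_B$, as far as they exist. Condition
(ii) of Lemma~\ref{lem:ext} holds by the definition of $\Sigma_A$ and
$\Sigma_B$. For (i), only tuples $\ov a\le_g\ov b$ from different sides need to
be checked. Separating componentwise gives $\ov c$ in $C$ with
$\ov a\le_g\ov c\le_g\ov b$, and hence
$g^0(\ov a)\le g^0(\ov c)\le g^0(\ov b)$.

The lemma now gives a model of $\T_1$ satisfying $A\wedge B$, a contradiction.
The last claim follows from Lemma~\ref{lem:glue}.
\end{proof}

To compute an interpolant, one generates instances separately on the two sides
until a prover for $\T_0$ reports a contradiction, and then interpolates once in
$\T_0$. The construction can also be iterated:

\begin{cor}\label{cor:iter}
A one-sided extension of an admissible theory is admissible.
\end{cor}
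\begin{proof}
Given models $M_1,M_2$ of $\T_1$ with common substructure $C$, take a
superamalgam $N$ of their $\Pi_0$-reducts and put $g^0=g^{M_1}\cup g^{M_2}$. As
above, Lemma~\ref{lem:ext} applies, and it gives a superamalgam in $\T_1$. For
the Riesz property of a model $M$ of $\T_1$, add the required element to its
reduct and apply the lemma with $g^0=g^M$.
\end{proof}

\begin{rem}
Suppose that every model of $\T_0$ has an extension whose order is a complete
lattice. Then we can take $E=N'$ in Lemma~\ref{lem:ext}, and the results of this
section hold for arbitrary terms $t$ satisfying \eqref{ton}. This includes
$y\le g(y)$, and the axioms $\alpha(p)\to\Diamond p$ of \cite{Dvo26}.
\end{rem}

\section{Necessity of the Assumptions}\label{sec:nec}

\subsection{The base theory}

\begin{thm}\label{thm:main}
For every ordered theory $\T_0$, the following are equivalent:
\begin{enumerate}[(1)]
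\item Every one-sided extension of $\T_0$ has ground interpolation.
\item The infinite models of $\T_0$ are directed, and every extension of $\T_0$
with free and monotone functions has ground interpolation.
\item $\T_0$ has ground interpolation, it is disjunctively
$\{\approx,\le\}$-interpolating, and its infinite models have the Riesz
property.
\end{enumerate}
\end{thm}
\begin{proof}
We use Theorem~\ref{thm:amalg} and Lemma~\ref{lem:super} throughout.

\smallskip\noindent(3)$\Rightarrow$(1).
Let $M_1,M_2$ be models of a one-sided extension, with common substructure $C$.
If $M_1=C$, then $M_2$ is an amalgam. Otherwise $C$ is a proper substructure of
a superamalgam $N$ of the $\Pi_0$-reducts. If $N$ is finite, repeatedly
superamalgamating it with itself over $C$ gives arbitrarily large extensions. So
by compactness we may take $N$ infinite. Now Lemma~\ref{lem:ext} applies as in
Corollary~\ref{cor:iter}.

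\smallskip\noindent(1)$\Rightarrow$(2).
Only directedness needs proof. Let $p\ne q$ be elements of an infinite model
$C$. Let $M$ be a proper elementary extension of $C$, and let
$a\in M\setminus C$. Take free symbols $u,v,h,k,g$ with the one-sided axioms
\begin{equation}\label{test}
h(u(y_1),v(y_2))\le g(y_1,y_2),\qquad k(y_1,y_1)\le g(y_1,y_2).
\end{equation}
We expand $M$ in two ways. In both, $g$ and $k$ are constantly $q$, and $h$ has
value $p$ at $(p,p)$ and $q$ elsewhere. In the first, $v$ is constantly $q$, and
$u$ has value $q$ on $C$ and $p$ outside $C$. In the second, the roles of $u$
and $v$ are exchanged.

Both expansions satisfy \eqref{test}, and $C$ is a common substructure. Let
$a_1,a_2$ be the two images of $a$ in an amalgam. Then $g(a_1,a_2)$ lies above
$h(u(a_1),v(a_2))=p$ and above $k(a_1,a_1)=q$. Lower bounds are obtained dually.

\smallskip\noindent(2)$\Rightarrow$(3).
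By directedness and compactness, every infinite model $M$ has an extension with
elements $0,1$ such that $0\le M\le1$.

\smallskip\noindent\textbf{Step 1:} \emph{The Riesz property.}
Let $\{l_1,l_2\}\le\{u_1,u_2\}$ in an infinite model, and let $C$ be an
extension with bounds $0,1$ for that model. The interval $[0,1]$ of $C$ is
infinite, so some elementary extension $M$ of $C$ has an element $a\notin C$
with $0\le a\le1$.

For $x\in M$, let $\lambda(x)=2$ if $a\le c\le x$ for some $c\in C$. Otherwise
let $\lambda(x)=1$ if $a\le x$, and $\lambda(x)=0$ if not. Let $\mu$ be
$\lambda$ with the value $1$ changed to $0$. Both maps are monotone, they agree
on $C$, and $\lambda$ sends $0,a,1$ to $0,1,2$. Define $\theta(i,j)$ for
$(i,j)\ne(1,1)$ by the table
\[
\begin{array}{c|ccc}
 & j=0 & j=1 & j=2\\\hline
i=0 & 0 & l_2 & l_2\\
i=1 & l_1 & & u_1\\
i=2 & l_1 & u_2 & 1
\end{array}
\]
and put $f_1(x,y)=\theta(\lambda(x),\mu(y))$ and
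$f_2(x,y)=\theta(\mu(x),\lambda(y))$. These are total monotone functions with
values in $C$, and they agree on $C^2$. Let $a_1,a_2$ be the images of $a$ in an
amalgam of $(M,f_1)$ and $(M,f_2)$ over $C$. Then $f(a_1,a_2)$ lies above
$f(a_1,0)=l_1$ and $f(0,a_2)=l_2$, and below $f(a_1,1)=u_1$ and $f(1,a_2)=u_2$.

This settles non-empty sets $L\le U$ with at most two elements each. For
$|L|\le2$ and larger $U$, use induction on $|U|$: find $z$ between $L$ and
$U\setminus\{u\}$, and then an element between $L$ and $\{z,u\}$. The dual
induction on $|L|$ covers all non-empty $L$ and $U$. If one of them is empty,
directedness suffices.

\smallskip\noindent\textbf{Step 2:} \emph{Reduction to infinite models.}
It remains to find a superamalgam of models $M_1,M_2$ of $\T_0$ over $C$. If $C$
equals one of them, the other will do. Otherwise we claim that each $M_i$ has an
infinite extension.

If not, then by compactness $M_i$ has a finite extension $M$ of greatest size.
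Fix $c\in C$. Expand $M$ once by the constant function $c$, and once by the
function which is $c$ on $C$ and the identity elsewhere. An amalgam over $C$ is
no larger than $M$, so the two expansions are isomorphic. But only one of the
two functions is constant. This proves the claim.

We may therefore assume that $M_1$ and $M_2$ are infinite. Let $M_i'$ be an
extension of $M_i$ containing a lower and an upper bound for $M_i$.

\smallskip\noindent\textbf{Step 3:} \emph{Excluding one inequality.}
Let $a\in M_1\setminus C$ and $b\in M_2\setminus C$ be such that no element of
$C$ separates $a\le b$. Thus $C^a=\{c\in C\mid a\le c\}$ and
$C_b=\{c\in C\mid c\le b\}$ are disjoint. We choose $p\not\le q$, both in $M_1$
or both in $M_2$, and a map $h:C\cup\{a,b\}\to\{p,q\}$ with $h(a)=p$, $h(b)=q$
and $h(C)\subseteq C$. The map will be monotone on $C\cup\{a\}$ and on
$C\cup\{b\}$.
\begin{itemize}
\item If $C^a=\emptyset$, let $p=a$, choose $q\in C$ below $a$ if possible and
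arbitrarily otherwise, and let $h=q$ on $C$.
\item If $C_b=\emptyset$, dually let $q=b$, choose $p\in C$ above $b$ if
possible, and let $h=p$ on $C$.
\item If both sets are non-empty, choose distinct $p,q\in C$, with $q<p$ if
possible. Let $h=p$ on $C^a$ and $h=q$ on $C\setminus C^a$. If $q<p$, then
$h^{-1}(p)$ is upward closed in both domains, so $h$ is monotone. Otherwise $C$
is an antichain. The only strict inequalities in the two domains are then $a<c$
for $c\in C^a$ and $c<b$ for $c\in C_b$, and $h$ is constant on each such pair.
\end{itemize}
In all cases $h(C\cup\{a\})\subseteq M_1$. Together with the two bounds in
$M_1'$, this image is a bounded poset with at most four elements, hence a
lattice. Taking joins in that lattice,
\[
f_1(x)=\bigvee\{h(d)\mid d\in C\cup\{a\},\ d\le x\}
\]
is a monotone function on $M_1'$ which agrees with $h$ on $C\cup\{a\}$. Define
$f_2$ on $M_2'$ in the same way from $C\cup\{b\}$. In any amalgam of
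$(M_1',f_1)$ and $(M_2',f_2)$ over $C$ we have $a\not\le b$, because
$f(a)=p\not\le q=f(b)$. Unseparated inequalities $b\le a$ are treated
symmetrically.

\smallskip\noindent\textbf{Step 4:} \emph{The superamalgam.}
Using one unary monotone symbol for each, we can exclude any finite number of
unseparated inequalities in a single amalgam. Those with an argument in $C$ are
already false in $M_1$ or $M_2$. By compactness, some amalgam of $M_1$ and $M_2$
excludes them all. If it identifies $a\in M_1$ with $b\in M_2$, then
$a\le c\le b$ for some $c\in C$, so $a=c=b$. Hence it is a superamalgam.
\end{proof}

\begin{cor}
Let $\T_0$ be an ordered theory in which every model with more than one element
has an infinite directed extension. Assume that all extensions of $\T_0$ with
free and monotone functions have ground interpolation. Then $\T_0$ is
admissible, and these extensions are local.
\end{cor}
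\begin{proof}
Condition (2) of Theorem~\ref{thm:main} holds, hence so does (3). The Riesz
property passes from an extension of $M$ to $M$, and is trivial for one-element
models. So $\T_0$ is admissible. Given a model of $G\wedge\Ton[G]$ in $\T_0$
with free functions, restrict the functions to the argument tuples named in $G$.
Lemma~\ref{lem:ext} then gives a model of $G$ in $\T_0\cup\Ton$.
\end{proof}

The first hypothesis of the corollary holds for posets, chains, semilattices,
(distributive) lattices, Boolean algebras and arithmetic.

\subsection{The axioms}
Fix only the shape of an inequality, by using a different function symbol at
each position. The next theorem determines the shapes which always preserve
interpolation.

\begin{thm}\label{thm:shape}
Let $s,t$ be non-variable terms built from variables and extension symbols, with
no function symbol occurring twice in $s\le t$. Let $\K$ consist of $s\le t$ and
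the monotonicity axioms for its symbols. The following are equivalent:
\begin{enumerate}[(1)]
\item $\T_0\cup\K$ has ground interpolation for every admissible $\T_0$.
\item One of $s,t$ has the form $g(y_1,\dots,y_n)$, where the $y_i$ are distinct
variables and include all variables of the other term.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{rem}\label{rem:two}
Upper and lower bound axioms cannot be mixed freely. Replace $\le$ by $\approx$
in \eqref{test}. The two expansions constructed there still satisfy the axioms,
and an amalgam would now give $p=q$. So this extension fails to have ground
interpolation over \emph{every} theory with an infinite model. Its axioms can be
written in the form \eqref{old}, with all relations equal to $\approx$. Thus
locality cannot be dropped for the whole class \eqref{old}.
\end{rem}

\section{Applications}\label{sec:app}

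\subsection{Extensions which are not local}
By Section~\ref{sec:ex} and Theorem~\ref{thm:nonlocal}, all one-sided extensions
of posets, semilattices, lattices, Boolean algebras and Heyting algebras have
ground interpolation. Some of them admit no computable finite instantiation
which is complete for ground satisfiability, so they are not local in any
effective sense.

\begin{exa}\label{ex:pcp}
There are fixed pairs of words $(u_1,v_1),\dots,(u_r,v_r)$ for which it is
undecidable whether a given pair $(u,v)$ is \emph{completable}, i.e.\ whether
$u_{i_1}\cdots u_{i_n}u=v_{i_1}\cdots v_{i_n}v$ for some $n\ge0$ and some
indices. This is the modified Post correspondence problem \cite{HU79} for a
universal Turing machine, with all words reversed.

Regard letters as free unary symbols. Extend the theory of posets with a
constant $o$ by these, by free symbols $g,k$, and by the one-sided axioms
\[
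g(u_i(x),v_i(y))\le g(x,y)\quad(1\le i\le r),\qquad
x\approx y\to k(o)\le g(x,y).
\]
If $(u,v)$ is completable, the axioms entail $k(o)\le g(u(o),v(o))$. For the
converse, take the set of words, with $o$ the empty word and letters acting by
prefixing. Order it so that $p<q$, for two chosen words, is the only strict
inequality. Let $k$ be constantly $q$, and let $g$ be $q$ on completable pairs
and $p$ elsewhere. This model refutes $k(o)\le g(u(o),v(o))$ whenever $(u,v)$ is
not completable. So ground satisfiability in this extension is undecidable.
\end{exa}

Now add the clause $k(o)\not\le g(u(o),v(o))$ and, in new symbols, the equations
of Remark~\ref{rem:two}. The result has ground interpolation exactly when it is
inconsistent, that is, when $(u,v)$ is completable. Hence there is no decidable
criterion like that of Theorem~\ref{thm:shape} for arbitrary finite sets of
clauses.

\subsection{Verification}
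\begin{exa}
Lemma~\ref{lem:super} and Theorem~\ref{thm:local} hold, with the same proofs,
for many-sorted theories. Let $\T_0$ have a sort of sets, forming a Boolean
algebra, and a separate sort of integers, with Presburger arithmetic and integer
division by constants. The arithmetic part is universally axiomatizable and has
quantifier elimination, so it has $\{\approx\}$-superamalgams \cite{BGR14}.
Amalgamating sort by sort gives Assumption A for $P=\{\approx,\subseteq\}$.

The axiom $x\subseteq y\to w(x)\le w(y)$ is separable. It is also local: a
finite monotone partial function extends by taking the largest value at
arguments below $x$, or the least of all its values if there is no such
argument. Thus monotone integer-valued functions on sets have ground
interpolation, although $\T_0$ is not convex even for equalities.
\end{exa}

\begin{exa}\label{ex:lra}
The formulae \eqref{lra} have no ground interpolant. Let $f_1$ and $f_2$ be the
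right-continuous and the left-continuous step function on $\mathbb R$ with
values $-1,0,1$ and jumps at $\pm\sqrt2$. With $a=b=\sqrt2$, the structure
$(\mathbb R,f_1)$ satisfies $A$ and $(\mathbb R,f_2)$ satisfies $B$. They agree
on the substructure $\mathbb Q$, hence on all ground formulae without $a$ and
$b$. (Over pure linear orders, two unary monotone functions are needed to
destroy amalgamation \cite{Lip21}.)
\end{exa}

\subsection{Boolean algebras with a semi-Galois condition}
The larger side of an upper bound axiom cannot be replaced by a variable. The
following counterexample also corrects the Boolean case of item (d) in the last
example of \cite[Section 6]{SS08}.

\begin{exa}
Boolean algebras with monotone $f,g$ satisfying $f(g(y))\le y$ do not have
ground interpolation. Let $C$ be the Boolean algebra with four atoms
$p_1,p_2,q_1,q_2$, and let $M$ be its free extension by one element $a$. Let
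$f(x)=1$ if $x\ge p_i\vee q_j$ for some $i,j$, and $f(x)=0$ otherwise. Let
$g_1(1)=1$. For $x<1$, let $g_1(x)$ be $p_1$ if $x\ge a$, $p_2$ if $x\ge\neg a$,
and $0$ otherwise. Define $g_2$ in the same way with $q_1,q_2$.

Both $(M,f,g_1)$ and $(M,f,g_2)$ satisfy the axioms, and $C$ is a common
substructure. In an amalgam, let $a_1,a_2$ be the images of $a,\neg a$ from the
first structure, and $b_1,b_2$ those from the second. Then for all $i,j$,
\[
1=f(p_i\vee q_j)\le f(g(a_i\vee b_j))\le a_i\vee b_j .
\]
The meet of the four right-hand sides is $0$, so no amalgam exists.
\end{exa}

\section{Conclusions}
We showed that convexity can be removed from the interpolation theorem of
\cite{SS08} once separating terms are required for disjunctions. Unlike the
criteria of \cite{TW16,SS18}, this condition concerns the base theory alone, and
the procedure finds the shared terms itself. For one-sided axioms locality can
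be removed as well, and the base theories for which this works are characterized
exactly. This extends the criterion of \cite{BGR14} from free to monotone
functions, and identifies the Riesz property as the part of the completeness
hypothesis of \cite{Lip22} which these extensions need.

Two questions remain. We have not bounded the size of the interpolants, nor the
number of instances needed in Theorem~\ref{thm:nonlocal} for particular
decidable extensions. Also, Theorem~\ref{thm:shape} does not classify
inequalities which repeat a symbol or have a variable as one side.

\appendix
\section{Proof of Theorem~\ref{thm:shape}}\label{app}

If (2) holds, then $\K$ is one-sided and Theorem~\ref{thm:nonlocal} gives (1).

For the converse, let $\T_\diamond$ be the theory of posets with constants
$0,p_1,p_2,1$ such that $0$ is the meet and $1$ the join of $p_1$ and $p_2$.
(The elements $0$ and $1$ need not be least and greatest.) This theory is
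admissible. Each added axiom has at most one variable, so it holds in the
superamalgam of posets on $M_1\cup M_2$. The Riesz property holds because the
Dedekind--MacNeille completion preserves meets and joins.

Assume that (2) fails. We will show that $\T_\diamond\cup\K$ violates condition
(3) of Theorem~\ref{thm:main}. This suffices. By the proof of that theorem,
$\T_\diamond\cup\K\cup\K'$ then lacks ground interpolation for some $\K'$ in new
symbols which consists of tonicity axioms, possibly with \eqref{test} or its
dual. Such a $\K'$ does not mention the function symbols of $\K$. So
$\T_0=\T_\diamond\cup\K'$ is admissible by Corollary~\ref{cor:iter}, and it
refutes (1).

Write $s=f(s_1,\dots,s_n)$ and $t=g(t_1,\dots,t_r)$. Call a variable
\emph{exposed} in $s$ if it occurs exactly once in $s$ and is one of the $s_i$;
similarly for $t$. Condition (2) says that all variables of $s\le t$ are exposed
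in $s$, or all are exposed in $t$. Let $V$ be the four-element lattice
$\{0,p_1,p_2,1\}$.

\begin{lem}\label{lem:gadget}
Let $x$ be a variable not exposed in $s$, and let $D\supseteq V$ be a model of
$\T_\diamond$. Let $L=\emptyset$ if $x$ does not occur in $s$, and
$L=\{l_1,l_2\}\subseteq D$ otherwise. There are an upward closed set
$\Theta\subseteq D^n$ and monotone interpretations on $D$, with values in $V$,
of the symbols in $\ov s=(s_1,\dots,s_n)$, such that:
\begin{enumerate}[(a)]
\item If $\beta$ is an assignment in $D$ and $\beta(\ov s)\in\Theta$, then
$L\le\beta(x)$.
\item Let $V\cup L\subseteq M\subseteq D$, and let $N$ be a model of
$\T_\diamond$ with monotone functions which extends $M$. Let $\beta$ be an
assignment in $N$ with $L\le\beta(x)$ and all other values in $M$. Then there is
$\ov w\in\Theta\cap M^n$ with $\ov w\le\beta(\ov s)$, and with $w_i=\beta(s_i)$
whenever $s_i$ is a variable other than $x$.
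\end{enumerate}
\end{lem}
\begin{proof}
Symbols not mentioned below are constantly $0$. If $L=\emptyset$, take
$\Theta=D^n$ and $\ov w=\beta(\ov s)$. Otherwise, in (b) let $\beta_k$ be
$\beta$ with $x$ reassigned to $l_k$. Then $\beta_k$ takes its values in $M$,
and $\beta_k(e)\le\beta(e)$ for every subterm $e$ of $\ov s$.

If $x=s_i=s_j$ with $i\ne j$, let
$\Theta=\{\ov w\mid w_i\ge l_1,\ w_j\ge l_2\}$. Then (a) is clear. For (b), take
$\beta_1(\ov s)$ with its $j$th entry replaced by $l_2$.

Otherwise $x$ occurs in some non-variable $s_i$. Fix a path in $s_i$ to an
occurrence of $x$. Each symbol on the path will depend only on its argument $z$
on the path. The innermost symbol returns the join in $V$ of
$\{p_k\mid l_k\le z\}$. The others return $1$ if $z\ge1$, and $0$ otherwise. Let
$\Theta=\{\ov w\mid w_i\ge1\}$. Again (a) is clear.

For (b), let $e$ be the innermost non-variable subterm on the path. Then
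$\beta(e)\ge\beta_k(e)\ge p_k$ for $k=1,2$, so $\beta(e)\ge1$. By induction, each
larger subterm on the path also has value at least $1$: its argument on the path
is at least $1$, and its other arguments are at least their values under
$\beta_1$. So we take $\beta_1(\ov s)$ with its $i$th entry replaced by $1$.
\end{proof}

The dual lemma for $t$ uses a set $U$, either empty or $\{u_1,u_2\}$, and gives
a downward closed set $\Theta'\subseteq D^r$. As no symbol is repeated, both
lemmas can be applied together.

\medskip\noindent\textbf{Case 1:} \emph{Some variable $x$ of $s\le t$ is exposed
in neither term.} Choose $L$ according to whether $x$ occurs in $s$, and $U$
according to whether it occurs in $t$. They are not both empty. Order $L\cup U$
by $L<U$ only. Let $D$ be the disjoint union of this poset, $V$, and an infinite
antichain. No $z\in D$ satisfies $L\le z\le U$.

Apply Lemma~\ref{lem:gadget} and its dual to $x$. Let $f$ be $1$ on $\Theta$ and
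$0$ elsewhere, and let $g$ be $0$ on $\Theta'$ and $1$ elsewhere. By (a), no
assignment gives both $s=1$ and $t=0$, so $D$ is a model of
$\T_\diamond\cup\K$. Suppose that an extension has an element $z$ with
$L\le z\le U$. Assign $z$ to $x$ and $0$ to the other variables. Then (b) gives
$1\le s\le t\le0$, which is false. So the infinite model $D$ lacks the Riesz
property.

\medskip\noindent\textbf{Case 2:} \emph{Every variable of $s\le t$ is exposed in
$s$ or in $t$.} Since (2) fails, there are a variable $x=t_j$ which is exposed
in $t$ but not in $s$, and a variable $y=s_i$ which is exposed in $s$ but not in
$t$. Choose $L$ for $x$ and $s$, and $U$ for $y$ and $t$. Let $D$ be the
disjoint union of three posets, with no comparabilities other than those of $V$
and those shown:
\[
V\cup\{d_1,d_2\}\text{ with }0<d_k<1,\qquad
L\cup\{b\}\text{ with }L<b,\qquad
U\cup\{a\}\text{ with }a<U.
\]
Apply Lemma~\ref{lem:gadget} to $x$, and its dual to $y$. Define monotone
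functions
\[
f(\ov w)=\begin{cases}
1&\text{if }\ov w\in\Theta,\ w_i\in U,\\
d_1&\text{if }\ov w\in\Theta,\ w_i=a,\\
0&\text{otherwise,}
\end{cases}
\qquad
g(\ov w)=\begin{cases}
0&\text{if }\ov w\in\Theta',\ w_j\in L,\\
d_2&\text{if }\ov w\in\Theta',\ w_j=b,\\
1&\text{otherwise.}
\end{cases}
\]
The sets $M_1=D\setminus\{b,d_2\}$, $M_2=D\setminus\{a,d_1\}$ and
$C=M_1\cap M_2$ are closed under all functions.

We check $s\le t$ in $M_1$. If $L\ne\emptyset$, then $L$ has no upper bound in
$M_1$, so $s$ is constantly $0$ by (a). If $L=\emptyset$, then $g$ is constantly
$1$ on $M_1$. All values of $f$ and $g$ lie between $0$ and $1$, so $s\le t$
holds in both cases. Dually it holds in $M_2$.

In any amalgam, assign $b$ to $x$, $a$ to $y$, and $0$ to the other variables.
Part (b) with $M=M_1$ gives $d_1\le s$, and its dual with $M=M_2$ gives
$t\le d_2$. Hence $d_1\le d_2$. The only element of $C$ above $d_1$ is $1$, and
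$1\not\le d_2$. So $M_1$ and $M_2$ have no superamalgam, and by
Lemma~\ref{lem:super} condition (3) of Theorem~\ref{thm:main} fails. \qed

\end{document}
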